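\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short construction of majorants and minorants of exponential type for arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colzani, Gigante and Travaglini proved that the characteristic function of any measurable set $\Omega$ in $\mathbb{R}^{d}$ lies between two entire functions $A$ and $B$ of exponential type $R$ which differ by at most $\psi(R\dist(x,\partial\Omega))$, where $\psi$ is a fixed rapidly decreasing function. We give a short proof: one can take $A=U(1-2V)$ and $B=1-V(1-2U)$, where $U$ and $V$ are smoothed characteristic functions of neighbourhoods of $\Omega$ and of its complement. We also show that the rapid decay persists for approximation by eigenfunctions on compact manifolds.
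\end{abstract}

The discrepancy of points $x_{1},\dots,x_{m}$ in the torus $\mathbb{T}^{d}=\mathbb{R}^{d}/\mathbb{Z}^{d}$ with respect to a set $\Omega$ compares the Lebesgue measure of the set with the proportion of points that it contains,
\[
D(\Omega)=\left\vert \mu(\Omega)-m^{-1}\sum_{j=1}^{m}\chi_{\Omega}(x_{j})\right\vert .
\]
When $d=1$ and $\Omega$ is an interval, P.~Erd\H{o}s and P.~Tur\'{a}n \cite{ET} bounded this quantity by exponential sums: with an absolute constant $c$, and for every $n\geq1$,
\[
D(\Omega)\leq c\left(\frac{1}{n}+\sum_{k=1}^{n}\frac{1}{k}\left\vert m^{-1}\sum_{j=1}^{m}\exp(2\pi ikx_{j})\right\vert\right).
\]

Inequalities of this kind are obtained by placing $\chi_{\Omega}$ between two functions with bounded spectrum. For intervals the classical choice is that of A.~Beurling and A.~Selberg, see \cite{Montgomery}. Boxes and balls are treated in \cite{Cochrane} and \cite{HV}. L.~Colzani, G.~Gigante and G.~Travaglini \cite{CGT} found a construction which applies to every set, with a pointwise bound on the gap between the two functions. For a recent construction on manifolds, with a bound on the integral of the gap, see \cite{ElKaouni}.

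The purpose of this note is to give a simpler proof of the main theorem of \cite{CGT}. As in that paper, an entire function $F$ on $\mathbb{C}^{d}$ has \emph{exponential type} $R$ if $|F(x+iy)|\leq c\exp(2\pi R|y|)$, and $\psi$ has \emph{fast decay} if $\psi(t)\leq c(\alpha)(1+t)^{-\alpha}$ for all $t\geq0$ and all $\alpha$. Sets with empty boundary are disregarded throughout, since their characteristic functions are constant and one can take $A=B=\chi_{\Omega}$.

There are three sections. The first contains the complete proof of the theorem, which reads as follows.

\begin{theorem}[Colzani, Gigante, Travaglini]
\label{main}
In each dimension $d$ one can find a positive function $\psi$ on $[0,+\infty)$, with fast decay, for which the following holds. Given a measurable set $\Omega\subseteq\mathbb{R}^{d}$ and $R>0$, there are entire functions $A$ and $B$ of exponential type $R$ such that, for all $x$ in $\mathbb{R}^{d}$,
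\[
A(x)\leq\chi_{\Omega}(x)\leq B(x),\qquad |B(x)-A(x)|\leq\psi\left(R\dist(x,\partial\Omega)\right).
\]
\end{theorem}

The only earlier proof known to us is the original one. There $A$ and $B$ are the convolutions $K\ast(\chi_{\Omega}\mp\gamma G)$, where $K$ is a positive kernel, $I(t)$ is its mass outside the ball of radius $t$, and $G(x)=I(\dist(x,\partial\Omega))$ bounds the error $|\chi_{\Omega}-K\ast\chi_{\Omega}|$. Most of the work goes into estimating the double integral $K\ast G$ from above and from below. The lower estimate rests on the inequality $I(t+1)\geq\exp(-2\pi)I(t)$, and to obtain it the kernel is specially built from the Fourier transform of $\exp(-2\pi|x|)$.

We keep from \cite{CGT} the use of a positive kernel and of its tail $I(t)$, but we replace the correction $K\ast G$ with a product. Suppose that $U$ and $V$ have values in $[0,1]$, with $U\geq1/2$ on $\Omega$ and $V\geq1/2$ off $\Omega$. Then
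\[
U(1-2V)\leq\chi_{\Omega}\leq1-V(1-2U).
\]
So it is enough to reach the level $1/2$, and convolution does this after a fixed enlargement of the set. The product merely doubles the exponential type. The special kernel, the inequality between its tails and both estimates of the double integral are no longer needed.

We have not found this formula in the literature, but its ingredients have precedents. Enlarging a set before smoothing it is a classical device, and a ball carrying more than half the mass of the kernel appears in the smoothing inequalities of probability theory, see \cite[Section 11]{BR}. Algebraic combinations of approximants are used to build minorants of boxes, see \cite{Cochrane}, and in \cite{DGJSV} a rough approximation of the sign function is composed with an amplifying polynomial on the way to one-sided approximations.

The other two sections are complements. The Erd\H{o}s Tur\'{a}n inequality in \cite{CGT} uses the particular form of $A$ and $B$, and in the second section we check that it does not need the special kernel either. The third section concerns compact manifolds. In that setting \cite{CGT} obtains decay of any prescribed polynomial order, and suggests that fast decay should hold. We confirm this.

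\begin{theorem}
\label{manifold}
Let $\mathcal{M}$ be a smooth compact connected Riemannian manifold without boundary. One can find a positive function $\psi_{\mathcal{M}}$ with fast decay for which the following holds. Given a measurable set $\Omega\subseteq\mathcal{M}$ and $R>0$, there are $A$ and $B$ in the span of the Laplace Beltrami eigenfunctions with eigenvalues at most $R^{2}$ such that, for all $x$ in $\mathcal{M}$,
\[
A(x)\leq\chi_{\Omega}(x)\leq B(x),\qquad |B(x)-A(x)|\leq\psi_{\mathcal{M}}\left(R\dist(x,\partial\Omega)\right).
\]
\end{theorem}

\section{One-sided approximation by entire functions}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $R=1$, because if $A(x)$ and $B(x)$ serve for the set $R\Omega$ with type $1$, then $A(Rx)$ and $B(Rx)$ serve for $\Omega$ with type $R$.

Let $K=|\widehat{g}|^{2}$, where $g$ is any smooth function supported in $\{|\xi|\leq1/4\}$ with $\int|g|^{2}=1$. Then $K\geq0$, $\int K=1$, and $\widehat{K}$ is smooth and supported in $\{|\xi|\leq1/2\}$. By the Paley Wiener theorem, $K$ extends to an entire function with
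\begin{equation}
\label{PW}
|K(x+iy)|\leq c(\alpha)(1+|x|)^{-\alpha}\exp(\pi|y|)\qquad\text{for every }\alpha.
\end{equation}
For real $t$ put $I(t)=\int_{\{|y|\geq t\}}K(y)\,dy$. This function has fast decay, and it is positive since $K$ is analytic. Fix $r>0$ with $I(r)\leq1/2$, and define
\[
U(x)=\int_{\{\dist(y,\Omega)<r\}}K(x-y)\,dy,\qquad
V(x)=\int_{\{\dist(y,\mathbb{R}^{d}\setminus\Omega)<r\}}K(x-y)\,dy.
\]
By (\ref{PW}) these are entire functions of exponential type $1/2$. On $\mathbb{R}^{d}$ they take values in $[0,1]$, and $U+V\geq1$ because the two domains of integration cover the space.

Let $x\in\Omega$. The first domain contains the ball $\{|y-x|<r\}$. Every $y$ in the second domain satisfies $|y-x|\geq\dist(x,\partial\Omega)-r$, because a segment from $x$ to a point outside $\Omega$ meets $\partial\Omega$. This gives the first line below, and the second follows by exchanging $\Omega$ with its complement:
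\begin{equation}
\label{UV}
\begin{array}{lll}
U(x)\geq1/2, & \quad V(x)\leq I(\dist(x,\partial\Omega)-r) & \quad\text{if }x\in\Omega,\\[4pt]
V(x)\geq1/2, & \quad U(x)\leq I(\dist(x,\partial\Omega)-r) & \quad\text{if }x\notin\Omega.
\end{array}
\end{equation}

Now set
\[
A=U(1-2V),\qquad B=1-V(1-2U).
\]
These are entire functions of exponential type $1$. We have $A\leq U\leq1$ on all of $\mathbb{R}^{d}$, and $A\leq0$ outside $\Omega$ by (\ref{UV}). Hence $A\leq\chi_{\Omega}$. Symmetrically $1-B\leq1-\chi_{\Omega}$, that is, $\chi_{\Omega}\leq B$. Finally, by $U+V\geq1$ and (\ref{UV}),
\[
B-A=1-U-V+4UV\leq4UV\leq4I(\dist(x,\partial\Omega)-r).
\]
Thus we can take $\psi(t)=4I(t-r)$, which depends neither on $\Omega$ nor on $R$.
\end{proof}

The construction commutes with translations, so it passes to the torus.

\begin{corollary}
\label{periodic}
Let $\psi$ be as above. Given a measurable set $\Omega\subseteq\mathbb{T}^{d}$ and $R\geq0$, the inequalities of Theorem \ref{main} hold on $\mathbb{T}^{d}$ with trigonometric polynomials $A$ and $B$ whose frequencies satisfy $|k|\leq R$.
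\end{corollary}

\begin{proof}
If $R=0$, take $A=0$ and $B=1$, and note that $\psi(0)=4$. If $R>0$, regard $\Omega$ as a periodic subset of $\mathbb{R}^{d}$. After rescaling, $U$ and $V$ are convolutions of $R^{d}K(Rx)$ with bounded periodic functions. Their Fourier coefficients therefore contain the factor $\widehat{K}(k/R)$, which vanishes for $|k|\geq R/2$. Hence $U$, $V$ and $UV$ have all their frequencies in $\{|k|<R\}$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} integrates only over open sets, so $\Omega$ need not be measurable. It also gives $\psi\leq4$ in every dimension, whereas the function constructed in \cite{CGT} has $\psi(0)\geq4\exp(2\pi)$.
\end{remark}

\section{The Erd\H{o}s Tur\'{a}n inequality on the torus}

The applications to smooth convex bodies and to polyhedra in \cite[Section 2]{CGT} use the following inequality, in which the correction $H_{R}$ is a function of the distance from the boundary. The statement and the scheme of the proof come from that paper. The one change is that the shift by $r$ takes the place of the special kernel. We keep $K$, $I$, $r$ and $\psi$ as in the previous section.

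\begin{theorem}
Let $\Omega\subseteq\mathbb{T}^{d}$ be measurable, let $R>0$, and put $H_{R}(x)=2^{-1}\psi(2R\dist(x,\partial\Omega))$. Then, for all points $x_{1},\dots,x_{m}$ in $\mathbb{T}^{d}$,
\[
D(\Omega)\leq\widehat{H}_{R}(0)+\sum_{0<|k|<R}\left(\left\vert\widehat{\chi}_{\Omega}(k)\right\vert+\left\vert\widehat{H}_{R}(k)\right\vert\right)\left\vert m^{-1}\sum_{j=1}^{m}\exp(2\pi ik\cdot x_{j})\right\vert .
\]
\end{theorem}

\begin{proof}
Regard $\Omega$ as a periodic set, and write $\delta(x)=\dist(x,\partial\Omega)$ and $L(x)=(2R)^{d}K(2Rx)$. Since $\chi_{\Omega}(x-y)=\chi_{\Omega}(x)$ for $|y|<\delta(x)$,
\[
|\chi_{\Omega}(x)-L\ast\chi_{\Omega}(x)|\leq I(2R\delta(x)).
\]
The ball $\{2R|y|<r\}$ carries at least half the mass of $L$, and for $y$ in this ball
\[
H_{R}(x-y)=2I(2R\delta(x-y)-r)\geq2I(2R\delta(x)).
\]
Hence $L\ast H_{R}(x)\geq I(2R\delta(x))$, and so
\[
L\ast(\chi_{\Omega}-H_{R})\leq\chi_{\Omega}\leq L\ast(\chi_{\Omega}+H_{R}).
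\]
The outer terms are the trigonometric polynomials
\[
\sum_{|k|<R}\widehat{K}\left(\frac{k}{2R}\right)\left(\widehat{\chi}_{\Omega}(k)\mp\widehat{H}_{R}(k)\right)\exp(2\pi ik\cdot x).
\]
It remains to average over the points $x_{j}$, subtract $\mu(\Omega)=\widehat{\chi}_{\Omega}(0)$, and use $|\widehat{K}|\leq\widehat{K}(0)=1$.
\end{proof}

\section{Approximation by eigenfunctions on manifolds}

Let $\mathcal{M}$ be as in Theorem \ref{manifold}, with dimension $d$ and normalized Riemannian measure $\mu$. Let $\{\varphi_{\lambda}\}$ be a real orthonormal basis of eigenfunctions of the Laplace Beltrami operator, with eigenvalues $\{\lambda^{2}\}$. A product of eigenfunctions need not have finite spectrum, so the formula of the first section is not available. We return to the linear scheme of \cite{CGT}. There it is applied with almost positive kernels, whose construction is detailed in \cite{GG}. We use instead a correction which varies so slowly that the sign of the kernel does not matter.

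Fix a real smooth function $h$ supported in $[-1,1]$ with $h(0)=1$, and put
\[
K_{R}(x,y)=\sum_{\lambda}h(\lambda^{2}/R^{2})\varphi_{\lambda}(x)\varphi_{\lambda}(y),\qquad
T_{R}f(x)=\int_{\mathcal{M}}K_{R}(x,y)f(y)\,d\mu(y).
\]
Then $T_{R}1=1$, and $T_{R}f$ involves only eigenvalues at most $R^{2}$. We quote the standard localization estimate: for every $\alpha$ there is $c(\alpha)$ such that, for all $R\geq1$ and all $x$ and $y$,
\begin{equation}
\label{loc}
|K_{R}(x,y)|\leq c(\alpha)R^{d}\left(1+R\dist(x,y)\right)^{-\alpha}.
\end{equation}
See \cite[Section 4]{GM} or \cite[Theorem 2.1]{GP}. For a Borel function $f$ on $[0,+\infty)$ define
\[
\Vert f\Vert=\sup_{x\in\mathcal{M},\ R\geq1}\int_{\mathcal{M}}|K_{R}(x,y)|\,|f(R\dist(x,y))|\,d\mu(y).
\]
Balls of radius $t$ have measure at most $ct^{d}$, so (\ref{loc}) and a sum over dyadic annuli show that $\Vert f\Vert$ is finite for every polynomial $f$.

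The correction will be the reciprocal of a submultiplicative weight. Flattening a weight until an operator almost commutes with it is a familiar idea, as in the argument of Combes and Thomas \cite{CT}.

\begin{lemma}
\label{weight}
There is an increasing function $w\geq1$ on $[0,+\infty)$ such that $1/w$ has fast decay, $w(s+t)\leq w(s)w(t)$ for all $s,t\geq0$, and $\Vert w-1\Vert\leq1/2$.
\end{lemma}

\begin{proof}
Define polynomials by $w_{0}=1$ and $w_{n}(t)=(1+\varepsilon_{n}t)w_{n-1}(t)$, choosing $0<\varepsilon_{n}\leq2^{-n}$ so small that
\[
\Vert w_{n}-w_{n-1}\Vert=\varepsilon_{n}\Vert tw_{n-1}(t)\Vert\leq2^{-n-1}.
\]
They increase to the convergent product $w(t)=\prod_{n\geq1}(1+\varepsilon_{n}t)$, and $\Vert w-1\Vert\leq1/2$ by monotone convergence. Each factor is increasing and submultiplicative, hence so is $w$. Finally $w(t)\geq\varepsilon_{1}\cdots\varepsilon_{n}(1+t)^{n}$ for every $n$.
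\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
Assume first that $R\geq1$. With $w$ as in Lemma \ref{weight}, put
\[
G(x)=1/w(R\dist(x,\partial\Omega)),\qquad W(x,y)=w(R\dist(x,y)),
\]
and let $\beta=\Vert w\Vert\leq\Vert1\Vert+1/2$. The triangle inequality and the properties of $w$ give $1/W(x,y)\leq G(y)/G(x)\leq W(x,y)$. Since $1-1/W\leq W-1$, it follows that
\[
|G(y)-G(x)|\leq(W(x,y)-1)G(x).
\]
If $\chi_{\Omega}(y)\neq\chi_{\Omega}(x)$, then a minimizing geodesic from $x$ to $y$ meets $\partial\Omega$, so that $\dist(x,y)\geq\dist(x,\partial\Omega)$. Therefore, for all $x$ and $y$,
\[
|\chi_{\Omega}(y)-\chi_{\Omega}(x)|\leq W(x,y)G(x).
\]
Integrating these two inequalities against $|K_{R}(x,y)|\,d\mu(y)$ and using $T_{R}1=1$, we obtain
\[
|T_{R}G-G|\leq G/2,\qquad|T_{R}\chi_{\Omega}-\chi_{\Omega}|\leq\beta G.
\]
In particular $|T_{R}\chi_{\Omega}-\chi_{\Omega}|\leq2\beta T_{R}G\leq3\beta G$. Hence the functions
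\[
A=T_{R}(\chi_{\Omega}-2\beta G),\qquad B=T_{R}(\chi_{\Omega}+2\beta G)
\]
satisfy $A\leq\chi_{\Omega}\leq B$ and $B-A\leq6\beta G$. If $0<R<1$, take $A=0$ and $B=1$. Both cases are covered by
\[
\psi_{\mathcal{M}}(t)=\max\left\{6\beta,\,w(\operatorname{diam}\mathcal{M})\right\}/w(t),
\]
which is positive and has fast decay.
\end{proof}

\end{document}
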